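\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A Short Proof of Nonlinear Instability for $\gamma=\frac65$]
{A Short Proof of Nonlinear Instability in the Gravitational
Euler-Poisson System for $\gamma=\frac65$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang proved that the steady gaseous star with adiabatic exponent
$\gamma=\frac65$ is nonlinearly unstable. We give a short,
self-contained proof, with the same norms and the same escape time. A
single solution leaving the star is constructed as a convergent power
series in $e^{\lambda t}$, by the maximum principle and a contraction.
Neither local existence theory nor nonlinear energy estimates are used.
\end{abstract}

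\maketitle

\section{Introduction}

A self-gravitating isentropic gas in $\R^3$, with density $\rho$,
velocity $\mathbf u$, pressure $p=K\rho^\gamma$ and potential $\Phi$,
obeys the Euler-Poisson system
\[
\rho_t+\nabla\cdot(\rho\mathbf u)=0,\qquad
\rho(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)+\nabla p=-\rho\nabla\Phi,
\qquad \Delta\Phi=4\pi\rho .
\]
We study spherically symmetric motions, for which $\rho=\rho(t,r)$ and
$\mathbf u=u(t,r)\frac xr$ with $r=|x|$.

The steady states of finite mass are the Lane-Emden stars \cite{ch}.
They have compact support when $\frac65<\gamma<2$ and fill the whole
space when $\gamma=\frac65$. Linear stability changes at
$\gamma=\frac43$ \cite{lin}. Rein \cite{r} proved conditional nonlinear
stability above this value, and the value itself was treated in
\cite{dlyy}. Below it, nonlinear instability is due to Jang, first for
$\gamma=\frac65$ \cite{j1} and then for $\frac65<\gamma<\frac43$
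\cite{j2}. Further instability results for compactly supported stars
were obtained by Cheng, Cheng and Lin \cite{ccl} and by Lin and Wu
\cite{lw}.

This paper gives a new proof of the main theorem of \cite{j1}. Take
$\gamma=\frac65$ and $K=\frac{2\pi}9$, and write
\[
b=(1+r^2)^{\frac12},\qquad \kappa=K\gamma=\frac{4\pi}{15}.
\]
The steady state is $\rho_0=b^{-5}$, $u_0=0$. With $\rho=\rho_0+\sigma$,
the equations of motion are
\begin{gather}
\sigma_t+\frac1{r^2}(r^2\rho u)_r=0,\label{mass}\\
u_t+uu_r+\kappa\rho^{-\frac45}\rho_r
+\frac{4\pi}{r^2}\int_0^r\rho s^2\,ds=0.\label{mom}
\end{gather}
As in \cite{j1}, perturbations are measured by
\[
\mathcal E_l^j(t)=\int_{\R^3}\kappa\rho^{-\frac45+l}(\partial_t^j\sigma)^2
+\rho^{1+l}(\partial_t^ju)^2\,dx,\qquad
\mathcal E_l=\sum_{j=0}^3\mathcal E_l^j,
\]
and the sharp linear growth rate $\sqrt{\mu_0}$ is defined by
\begin{equation}\label{mu}
\mu_0=\sup_{0\neq\psi\in C_c^\infty(0,\infty)}
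\frac{\int_0^\infty\{-r^2b^{-6}(\psi')^2+2(3r^2-1)b^{-8}\psi^2\}\,dr}
{\kappa^{-1}\int_0^\infty r^2b^{-5}\psi^2\,dr}.
\end{equation}
We shall see that $0<\mu_0<\infty$. For $0<\delta<\theta$, put
$T^\delta=\frac1{\sqrt{\mu_0}}\ln\frac\theta\delta$.

\begin{thm}\label{main}
Given $l\le0$ and an integer $m\ge1$, there are constants $\theta,C>0$
with the following property. For every $0<\delta<\theta$, the system
\eqref{mass}, \eqref{mom} has a solution
$\nu^\delta=(\sigma^\delta,u^\delta)$ on $[0,T^\delta]$ with
\[
\sqrt{\mathcal E_l}(0)\le C\delta\qquad\text{and}\qquad
\sup_{0\le t\le T^\delta}\sqrt{\mathcal E_0^0}(t)
\ge\sqrt{\mathcal E_0^0}(T^\delta)=\theta .
\]
Its density and velocity field are $C^m$ on $[0,T^\delta]\times\R^3$,
and it satisfies $|\sigma^\delta|\le\frac1{10}\rho_0$ and
$\int_{\R^3}\sigma^\delta dx=0$.
\end{thm}

The case $l\le-3$ gives Theorem 1.1 of \cite{j1}. The proof there solves
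the Cauchy problem with the growing mode as data, relying on the local
theory of \cite{bez,ga}. Because the nonlinear terms lose derivatives,
it needs growth bounds for the linearized flow, a hierarchy of weighted
nonlinear energy estimates, and a bootstrap in the manner of Guo and
Strauss \cite{gs}.

We avoid all of these steps by not solving a Cauchy problem. The system
reduces to one quasilinear wave equation,
$bf_{tt}-\kappa(\Delta+V)f=N(f)$, and we look for a solution
\begin{equation}\label{series}
f=\sum_{k\ge1}e^{k\lambda t}f_k(r),\qquad t\le0,\qquad
\lambda=\sqrt{\mu_0}.
\end{equation}
On the $k$th term the wave operator acts as
$k^2\mu_0b-\kappa(\Delta+V)$, which is elliptic in $k$ and the space
variable jointly. For $k\ge2$ its inverse therefore gains two
derivatives, in time or in space, and this is all that $N$ loses. The
contraction principle then makes \eqref{series} converge. The solutions
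$\nu^\delta$ are the time translates of this one solution. Their data
are a multiple of the growing mode only up to $O(\delta^2)$.

Series like \eqref{series} go back to Lyapunov's first method \cite{ly}.
Truncated and corrected by a remainder, they underlie Grenier's
instability method \cite{g} and the special solutions of Duyckaerts and
Merle \cite{dm}. The closest method is that of Grenier and Nguyen
\cite{gn}, taken up by Bian \cite{bi}. They sum the whole series, and
handle the loss of derivatives with spatial analyticity and generator
functions. Here one elliptic estimate, Proposition \ref{res}, takes the
place of that machinery. Its role is that of maximal regularity in
invariant manifold theory for elliptic equations \cite{mi}. It is well
known that an unstable manifold yields instability in all relevant
norms; see Shatah and Zeng \cite{sz}, who construct such manifolds for
quasilinear equations by energy estimates.

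Section 2 derives the scalar equation, and Section 3 finds its largest
growing mode. The elliptic estimate is proved in Section 4. In Section 5
we sum the series and deduce Theorem \ref{main}. Only textbook facts are
quoted in the proofs.

\section{Reduction to a Scalar Equation}

Our unknown is the perturbation of the enclosed mass, normalized by
$\int_0^r\sigma s^2ds=-r^3b^{-2}f$. As in the classical equation of
radial pulsations (compare \cite[Section 3]{j2}), the operator
$\partial_r^2+\frac4r\partial_r$ will appear. We therefore regard
functions of $r$ as radial functions of $y\in\R^5$. From now on $\Delta$
and $\nabla$ act in $y$, so that $\Delta f=f_{rr}+\frac4rf_r$ and
$rf_r=y\cdot\nabla f$. Set
\[
L=\kappa(\Delta+V),\qquad V=2b^{-2}+15b^{-4},\qquad
P(q)=5(1+q)^{\frac15}-5-q .
\]
Note that $P(0)=P'(0)=0$.

\begin{lem}\label{red}
Let $f(t,y)$ be $C^2$ and radial in $y$, and define
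\begin{equation}\label{qw}
q=-b^3rf_r-b(3+r^2)f,\qquad w=b^3f_t,\qquad v=\frac w{1+q}.
\end{equation}
Suppose that $|q|<1$ and
\begin{equation}\label{wave}
bf_{tt}-Lf=N(f),
\end{equation}
where
\begin{equation}\label{N}
\begin{split}
b^2N(f)={}&\frac{qw_t}{1+q}+\frac{w(q_t-w-rw_r)}{(1+q)^2}
+\frac{w^2\,rq_r}{(1+q)^3}\\
&-\frac\kappa bP'(q)\frac{q_r}r+\frac\kappa{b^3}P(q).
\end{split}
\end{equation}
Then $\sigma=\rho_0q$ and $u=rv$ solve \eqref{mass} and \eqref{mom}.
\end{lem}

\begin{proof}
The definitions say that
\begin{equation}\label{flux}
r^2\sigma=-(r^3b^{-2}f)_r,\qquad r^2\rho u=(r^3b^{-2}f)_t,
\end{equation}
which gives \eqref{mass}. In \eqref{mom} we have $4\pi=15\kappa$,
$\rho^{-\frac45}\rho_r=(5\rho^{\frac15})_r$ and
$5\rho^{\frac15}=5\rho_0^{\frac15}+(q+P(q))/b$. After subtracting the
steady equation and dividing by $r$, \eqref{mom} becomes
\[
v_t+v(rv)_r+\frac\kappa r\Big(\frac{q+P(q)}b\Big)_r-15\kappa b^{-2}f=0 .
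\]
Now $v=b^3f_t-qv$, and differentiating $q/b=-(r+r^3)f_r-(3+r^2)f$ gives
\begin{equation}\label{qr}
\frac1r\Big(\frac qb\Big)_r=-b^2\Delta f-2f,
\quad\text{that is,}\quad
\frac{q_r}r=-b^3\Delta f-2bf+b^{-2}q .
\end{equation}
Hence \eqref{mom} is equivalent to
\[
b^2(bf_{tt}-Lf)=(qv)_t-v(rv)_r-\frac\kappa r\Big(\frac{P(q)}b\Big)_r .
\]
With $v=w/(1+q)$, the right side expands to \eqref{N}.
\end{proof}

\section{The Largest Growing Mode}

Like \cite[Section 2]{j1}, we find the growing mode by the direct
method. Let $H$ be the Hilbert space of functions on $\R^5$, not
necessarily radial, with
$\|f\|_H^2=\int(|\nabla f|^2+bf^2)\,dy<\infty$. Since $b\to\infty$,
Rellich's theorem shows that $H$ is compactly embedded in $L^2$. We
write $(Lf,f)=\kappa\int(Vf^2-|\nabla f|^2)\,dy$.

\begin{lem}\label{mode}
We have $0<\mu_0<\infty$ and
\begin{equation}\label{top}
(Lf,f)\le\mu_0\int bf^2\,dy\qquad\text{for all }f\in H.
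\end{equation}
There is a smooth radial $\varphi\in H$ with $L\varphi=\mu_0b\varphi$
and $0<\varphi\le Ce^{-r}$.
\end{lem}

\begin{proof}
Let $\mu=\sup\{(Lf,f):f\in H,\ \int bf^2=1\}$, so $\mu\le17\kappa$. From
$\Delta b^{-3}=-15b^{-7}$ we get $(Lb^{-3},b^{-3})=2\kappa\int b^{-8}>0$.
Since $b^{-3}$ is a limit of test functions in $H^1(\R^5)$, it follows
that $\mu>0$.

A maximizing sequence is bounded in $H$, so a subsequence converges
weakly in $H$ and strongly in $L^2$. The limit $f$ has $(Lf,f)\ge\mu>0$
and $\int bf^2\le1$, and is thus a maximizer. So is $|f|$, whence
$L|f|=\mu b|f|$. The average $\varphi$ of $|f|$ over rotations solves
the same equation. It is smooth by elliptic regularity and positive by
the strong maximum principle.

Cutting off $\varphi$ near $0$ and $\infty$, we see that $\mu$ is the
supremum of $(Lf,f)/\int bf^2$ over radial
$f\in C_c^\infty(\R^5\setminus\{0\})$. For $\psi=rb^3f$ one computes
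\[
(r^2b^{-6}\psi')'+2(3r^2-1)b^{-8}\psi=r^3b^{-3}(\Delta+V)f,\qquad
r^2b^{-5}\psi^2=r^4bf^2 .
\]
So the quotient in \eqref{mu} equals $(Lf,f)/\int bf^2$, and
$\mu=\mu_0$.

Finally, choose $R>0$ so that $c:=\mu_0b/\kappa-V\ge1$ for $r\ge R$, and
$C$ so that $h:=\varphi-Ce^{-r}<0$ for $r\le R$. Since
$\Delta e^{-r}\le e^{-r}$, we have $-\Delta h+ch\le0$ for $r>R$. Testing
with $h_+=\max(h,0)\in H$ gives $h_+=0$.
\end{proof}

\section{A Weighted Elliptic Estimate}

For $k\ge2$ and $g\in C^m(\R^5)$, define
\[
A_k=k^2\mu_0b-L,\qquad
|g|_{n,m}=\sum_{|\alpha|\le m}\frac1{\alpha!}
\sup_{\R^5}b^n|\partial^\alpha g| .
\]
We recall the gradient estimate for Poisson's equation. If $f$ and
$\Delta f$ are bounded in the ball $B$ of center $y$ and radius $d$,
then $f\in C^1(B)$ and
\begin{equation}\label{grad}
|\nabla f(y)|\le C\big(d^{-1}\sup_B|f|+d\sup_B|\Delta f|\big)
\end{equation}
with an absolute constant $C$. Indeed, $f$ is a harmonic function plus
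the Newtonian potential of $\mathbf 1_B\Delta f$; see
\cite[Theorem 2.10 and Lemma 4.1]{gt}.

\begin{prop}\label{res}
Let $n\ge4$, $m\ge0$, $k\ge2$ and $|g|_{n,m}<\infty$. Then $A_kf=g$ has
a unique solution $f=A_k^{-1}g$ in $H$. It is radial if $g$ is, and
\begin{equation}\label{key}
k^2|f|_{n+1,m}+k|\nabla f|_{n,m}+|\Delta f|_{n,m}\le C|g|_{n,m},
\end{equation}
where $C$ depends on $n$ and $m$ but not on $k$.
\end{prop}

\begin{proof}
By \eqref{top}, $(A_kf,f)\ge3\mu_0\int bf^2$. Also
$(A_kf,f)\ge\kappa\int(|\nabla f|^2-17f^2)$, so $A_k$ is coercive on
$H$. As $g\in L^2$, the Lax-Milgram theorem gives a unique solution,
which inherits the rotational symmetry of $g$. Coercivity also gives a
maximum principle: if $h\in H$ and $A_kh\le0$, then
$(A_kh_+,h_+)=(A_kh,h_+)\le0$, so $h\le0$.

Let $m=0$ and $|g|\le b^{-n}$. We use the barrier
$\omega=b^{-n-1}+M\varphi\in H$. Since $|Lb^{-n-1}|\le Cb^{-n-1}$, the
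function $(2\mu_0b-L)b^{-n-1}$ is positive outside a ball. Moreover
$(2\mu_0b-L)\varphi=\mu_0b\varphi$ is positive everywhere. We can thus
fix $M=M(n)>0$ so that $L\omega\le2\mu_0b\omega$ on $\R^5$. Then, for
all $k\ge2$,
\[
A_k\omega\ge(k^2-2)\mu_0b\omega\ge\tfrac12k^2\mu_0b^{-n}.
\]
The maximum principle and the decay of $\varphi$ give
$k^2|f|\le2\omega/\mu_0\le Cb^{-n-1}$. The equation
$\kappa\Delta f=(k^2\mu_0b-\kappa V)f-g$ now gives
$|\Delta f|\le Cb^{-n}$, and \eqref{grad} with $d=1/k$ gives
$k|\nabla f|\le Cb^{-n}$. This is \eqref{key} for $m=0$.

Assume \eqref{key} for some $m$, and let $|g|_{n,m+1}<\infty$. We have
$\partial_if\in H$, because $\Delta f\in L^2$ and $\nabla f=O(b^{-4})$.
Furthermore
\[
A_k\partial_if=\partial_ig-(k^2\mu_0\,\partial_ib-\kappa\,\partial_iV)f .
\]
The functions $\partial_ib$ and $\partial_iV$ are bounded with all their
derivatives. By \eqref{key}, the right side therefore has
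$|\cdot|_{n,m}$ norm at most $C|g|_{n,m+1}$. Applying \eqref{key} to
$\partial_if$ completes the induction.
\end{proof}

By Lemma \ref{mode}, $|\varphi|_{n,0}<\infty$ for all $n$. Since
$\varphi=A_2^{-1}(3\mu_0b\varphi)$, induction on $m$ using \eqref{key}
shows that
\begin{equation}\label{phi}
|\varphi|_{n,m}<\infty\qquad\text{for all }n\text{ and }m.
\end{equation}

\section{Nonlinear Instability}

We first construct one solution that tends to the star as
$t\to-\infty$. Recall that $\lambda=\sqrt{\mu_0}$.

\begin{prop}\label{ancient}
Let $n\ge10$ and $m\ge1$. The system \eqref{mass}, \eqref{mom} has a
solution $\nu=(\sigma,u)$ for $t\le0$ with $u(0,\cdot)\not\equiv0$,
$|\sigma|\le\frac1{10}\rho_0$ and $\int_{\R^3}\sigma\,dx=0$. The
functions $\sigma$ and $\mathbf u=u\frac xr$ are $C^m$ on
$(-\infty,0]\times\R^3$, and
\begin{equation}\label{decay}
|\partial_t^j\partial_x^\alpha\sigma|
+|\partial_t^j\partial_x^\alpha\mathbf u|
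\le C_je^{\lambda t}b^{6-n}\qquad\text{for }j\ge0,\ |\alpha|\le m .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. The space.} For a series
$g=\sum_{k\ge0}e^{k\lambda t}g_k(y)$ and $a\ge0$, put
$\|g\|_a=\sum_k|g_k|_{a,m}$. If this is finite, the series converges
absolutely and uniformly for $t\le0$. The Leibniz rule and the Cauchy
product give
\begin{equation}\label{alg}
\|gh\|_{a+a'}\le\|g\|_a\|h\|_{a'} .
\end{equation}
Let $X$ be the Banach space of series \eqref{series}, with radial
coefficients and no term $k=0$, for which
\[
\|f\|_X=\|f_{tt}\|_n+\|\nabla f_t\|_n+\|\Delta f\|_n<\infty .
\]
Derivatives are taken term by term. Since $k\ge1$, this norm also
controls $\|f\|_n$, $\|f_t\|_n$ and $\|\nabla f\|_n$. Since $m\ge1$,
every $f\in X$ is a $C^2$ function for $t\le0$.

For $g=\sum_{k\ge2}e^{k\lambda t}g_k$ with radial coefficients, set
$\mathcal Rg=\sum_{k\ge2}e^{k\lambda t}A_k^{-1}g_k$. Summing \eqref{key}
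over $k$, we obtain
\begin{equation}\label{R}
\|\mathcal Rg\|_X\le C\|g\|_n,\qquad (b\partial_t^2-L)\mathcal Rg=g .
\end{equation}

\emph{Step 2. The nonlinear term.} By \eqref{qw} and \eqref{qr}, each of
\begin{equation}\label{list}
q,\quad q_t,\quad q_r/r,\quad rq_r,\quad w,\quad w_t,\quad rw_r
\end{equation}
is a linear combination of $f$, $f_t$, $f_{tt}$, $\nabla f$,
$\nabla f_t$ and $\Delta f$. The coefficients are smooth functions of
$y$ which are $O(b^5)$ with all their derivatives. Hence each quantity
in \eqref{list} has $\|\cdot\|_{n-5}$ norm at most $C\|f\|_X$.

By \eqref{N} and $P(0)=P'(0)=0$, $N(f)$ is a finite sum of products.
Each product consists of a negative power of $b$, two or three factors
from \eqref{list}, and a power series $G(q)=\sum c_iq^i$ converging for
$|q|<1$. If $\|q\|_0,\|\tilde q\|_0\le\frac12$, then \eqref{alg} gives
$\|G(q)\|_0\le C$ and
\[
\|G(q)-G(\tilde q)\|_0\le\sum_i i|c_i|2^{1-i}\|q-\tilde q\|_0
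\le C\|q-\tilde q\|_0 .
\]
We measure two of the factors from \eqref{list} in $\|\cdot\|_{n-5}$ and
all other factors in $\|\cdot\|_0$. Since $2(n-5)\ge n$, we find for
small $f,\tilde f\in X$ that
\begin{equation}\label{lip}
\|N(f)-N(\tilde f)\|_n
\le C(\|f\|_X+\|\tilde f\|_X)\|f-\tilde f\|_X .
\end{equation}
Also $N(0)=0$. The series $N(f)$ contains only terms with $k\ge2$,
because the series \eqref{list} contain only terms with $k\ge1$.

\emph{Step 3. The fixed point.} By \eqref{phi}, we may normalize
$\varphi$ so that $\|e^{\lambda t}\varphi\|_X=1$. By \eqref{R} and
\eqref{lip}, for small $\varepsilon>0$ the map
\[
f\longmapsto\varepsilon e^{\lambda t}\varphi+\mathcal RN(f)
\]
is a contraction of the ball $\|f\|_X\le2\varepsilon$ into itself. Its
fixed point $f$ solves \eqref{wave}, because
$(b\partial_t^2-L)(e^{\lambda t}\varphi)=0$. Fix $\varepsilon$ so small
that also
\begin{equation}\label{small}
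\|q\|_{n-5}+\|v\|_{n-5}\le C\varepsilon\le\tfrac1{10}.
\end{equation}

We restrict the radial functions $q$ and $v$ to $\R^3\subset\R^5$. By
Lemma \ref{red}, $\sigma=\rho_0q$ and $\mathbf u=vx$ form a solution for
$t\le0$. It has $|\sigma|\le\frac1{10}\rho_0$ by \eqref{small}, and
$\int\sigma\,dx=0$ by \eqref{flux} and the decay of $f$. For $t\le-1$
and $k\ge1$ we have $k^je^{k\lambda t}\le C_je^{\lambda t}$. So
\eqref{small} gives the stated regularity and \eqref{decay} for
$t\le-1$. Finally,
$e^{-\lambda t}v\to\varepsilon\lambda b^3\varphi>0$ as $t\to-\infty$, so
$u(t_0,\cdot)\not\equiv0$ for some $t_0\le-1$. Moving the origin of time
to $t_0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be given by Proposition \ref{ancient} with $n=10+3|l|$. Since
$\rho$ is comparable to $b^{-5}$, both weights in $\mathcal E_l$ are at
most $Cb^{4+5|l|}$. By \eqref{decay}, for $t\le0$,
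\[
\mathcal E_l[\nu](t)\le Ce^{2\lambda t}\int_{\R^3}b^{16+5|l|-2n}\,dx
\le Ce^{2\lambda t}\int_{\R^3}b^{-4}\,dx=C_1^2e^{2\lambda t}.
\]
Define $\theta=\sqrt{\mathcal E_0^0[\nu](0)}$. It is finite by the same
bound, and positive because $u(0,\cdot)\not\equiv0$. The system is
autonomous, so for $0<\delta<\theta$,
\[
\nu^\delta(t)=\nu(t-T^\delta),\qquad 0\le t\le T^\delta,
\]
is again a solution. It satisfies
\[
\sqrt{\mathcal E_l[\nu^\delta](0)}\le C_1e^{-\lambda T^\delta}
=\frac{C_1}\theta\,\delta,\qquad
\sqrt{\mathcal E_0^0[\nu^\delta](T^\delta)}=\theta,
\]
and it inherits the remaining properties from $\nu$.
\end{proof}

With $m=3$, the same computation applies to the total energy
$\widetilde{\mathcal E}_l$ of \cite{j1}, which includes spatial
derivatives up to order three. It gives
$\widetilde{\mathcal E}_l[\nu^\delta](t)\le C\delta^2e^{2\lambda t}$ on
all of $[0,T^\delta]$.

\end{document}
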